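\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\infmax}{\textsc{InfMax}}
\newcommand{\seedmin}{\textsc{SeedMin}}
\newcommand{\maxc}{\textsc{Max-k-Coverage}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Sample}{\mathrm{Sample}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}

\title{Beyond Set Cover: Influence Maximization in Undirected Networks with Few Extra Seeds}
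\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many seeds an efficient algorithm needs in order to match the influence of the best $k$ seeds, up to a factor $1-\varepsilon$, under the independent cascade model. The greedy algorithm does this with $k\ln(1/\varepsilon)$ seeds. On directed graphs that number is optimal, because the problem contains set cover. On undirected graphs, Khanna and Lucier improved the ratio $1-1/e$ for $k$ seeds by a small constant, but the logarithmic bound has remained the best known.

We show that $k\cdot\widetilde O(\sqrt{\log(1/\varepsilon)})$ seeds suffice on every undirected graph, with arbitrary edge probabilities. Equivalently, with $tk$ seeds the relative shortfall is $e^{-\widetilde\Omega(t^2)}$, where coverage gives $e^{-t}$. As a consequence, we obtain an $\widetilde O(\sqrt{\log n})$-approximation for seed minimization on undirected graphs, a problem that is NP-hard to approximate within $o(\log n)$ on directed graphs.

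The analysis rests on two new inequalities for bond percolation on finite graphs. The first guarantee extends to prescribed seed sets and to weighted vertices.
\end{abstract}

\section{Introduction}

A firm that promotes a product by word of mouth must decide how many customers to recruit as seeds, and which ones. \emph{Influence maximization} (\infmax) fixes the number $k$ of seeds and asks to maximize the expected number $\sigma(S)$ of vertices infected by the seed set $S$. We write $\OPT_k$ for the optimal value. \emph{Seed minimization} (\seedmin) fixes a target $\eta$ and asks for a smallest $S$ with $\sigma(S)\ge\eta$.

One guarantee underlies the standard algorithms for both problems: after $tk$ steps, the greedy algorithm has influence at least $(1-e^{-t})\OPT_k$~\cite{NWF,KKT}. Taking $t=1$ gives the ratio $1-1/e$. Taking $t=\ln(1/\varepsilon)$ gives $(1-\varepsilon)\OPT_k$, and taking $t=O(\log n)$ gives the logarithmic approximation for \seedmin{}~\cite{GBLV}.

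This guarantee holds for every coverage problem. For the independent cascade model on directed graphs there is no further structure to use, since every instance of \maxc{} can be written as an instance of \infmax{}~\cite{KKT}. Iterating an algorithm that beats $1-e^{-t}$ for some constant $t$ would approximate set cover within $(1-\Omega(1))\ln n$, which is NP-hard~\cite{Feige,DS}.

Undirected graphs do have further structure. Khanna and Lucier~\cite{KL} showed that on these graphs the greedy algorithm achieves $1-1/e+c$ for a small constant $c>0$. Schoenebeck, Tao and Yu~\cite{STY} showed that it makes no such gain under the linear threshold model, and they asked for algorithms that do significantly better than the coverage bound on undirected graphs. These results leave open how large the advantage of undirected graphs is. Is it confined to constants, or does the curve $1-e^{-t}$ itself change shape?

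\subsection{Our Results}

We show that, under the independent cascade model, the curve changes shape. Our main result (Theorem~\ref{thm:main}) is a randomized algorithm, running in time polynomial in $n$ and $1/\varepsilon$, that reaches influence $(1-\varepsilon)\OPT_k$ on any undirected graph with
\[
O\left(k\sqrt{\log(1/\varepsilon)}\,\big(\log\log(1/\varepsilon)\big)^2\right)
\]
seeds. It yields an $O(\sqrt{\log n}\,(\log\log n)^2)$-approximation for \seedmin{} (Corollary~\ref{cor:seedmin}). To our knowledge, these are the first sublogarithmic bounds for either question. Table~\ref{tab:results} compares them with what was known.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Seeds used to reach & Shortfall with & Ratio for\\
 & $(1-\varepsilon)\OPT_k$ & $tk$ seeds & \seedmin\\
\hline
Directed (tight) & $k\ln(1/\varepsilon)$ & $e^{-t}$ & $\Theta(\log n)$\\
\hline
Undirected, earlier work & $O(k\log(1/\varepsilon))$ & $e^{-\Omega(t)}$ & $O(\log n)$\\
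\hline
Undirected, this paper & $k\cdot\widetilde O(\sqrt{\log(1/\varepsilon)})$ & $e^{-\Omega(t^2/\log^4t)}$ & $\widetilde O(\sqrt{\log n})$\\
\hline
\end{tabular}
\caption{Polynomial-time guarantees under the independent cascade model ($t$ is a large constant).}
\label{tab:results}
\end{table}

The analysis uses two inequalities for percolation. The first (Theorem~\ref{thm:split}) concerns a set of terminals. On the logarithmic scale, disconnecting a random half of them from the other half costs a constant fraction of the \emph{sum} of the costs of isolating each one. The second (Theorem~\ref{thm:three}) shows that a seed which is hard to replace must be connected, with probability very close to $1$, to any set that covers most of what it covers.

Our improvement is asymptotic in $t$. We do not improve the approximation ratio for exactly $k$ seeds, and we do not show that the square root is optimal.

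\subsection{Related Work}

Influence maximization originates with Domingos and Richardson~\cite{DR}, and the formulation used here is due to Kempe, Kleinberg and Tardos~\cite{KKT}. The ratio $1-1/e-\varepsilon$ can now be achieved in nearly linear time~\cite{BBCL,Sed,Zhang}. On undirected graphs the problem is APX-hard~\cite{KL,ST}. For \seedmin, Goyal, Bonchi, Lakshmanan and Venkatasubramanian~\cite{GBLV} showed that the greedy algorithm reaches influence $\eta-\varepsilon$ with $1+\ln(\eta/\varepsilon)$ times the optimal number of seeds. A variant with a probabilistic coverage requirement is studied in~\cite{ZCSWZ}.

The algorithmic work closest to ours is that of Khanna and Lucier~\cite{KL}, which also proceeds through percolation and bounds the probability that three vertices lie in one cluster. Such \emph{three-point inequalities} were developed by Gladkov and Zimin~\cite{GZ} and by Gladkov~\cite{Gla}. De Azevedo and Hennebelle~\cite{AH} extended Gladkov's inequality to a set in place of one vertex, and used it to bound adaptivity gaps. Theorem~\ref{thm:three} belongs to this family. Its new feature is that it handles any number of seeds at once, with no loss in their number. Its proof uses the disagreement coupling of van den Berg and Maes~\cite{BM}.

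The proof of Theorem~\ref{thm:split} uses an adaptive form of the inequalities of Ahlswede and Daykin~\cite{AD}, Rinott and Saks~\cite{RS}, and Aharoni and Keich~\cite{AK}. The idea of letting a decision tree act on several configurations comes from~\cite{GZ,Gla}. We also use a lemma of Kozma and Nitzan~\cite{KN}, which rests on the work of van den Berg, H\"aggstr\"om and Kahn~\cite{BHK}. Our rounding step is analogous to a result of Kleinberg, Sandler and Slivkins~\cite{KSS}: fewer monitors are needed to detect a small cut when the edge connectivity is high.

\section{Preliminaries}

\subsection{Influence Maximization with Independent Cascade Model}

Throughout, $G=(V,E)$ is an undirected graph on $n$ vertices, and each edge $e$ has a probability $p_e\in[0,1]$. In the independent cascade model, a newly infected vertex has one chance to infect each neighbor, and succeeds across $e$ with probability $p_e$. Each edge is tried at most once, so the model has the following equivalent description~\cite{KKT,KL}.

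\begin{definition}
A \emph{configuration} declares each edge \emph{live} or \emph{blocked}. In a random configuration, each edge $e$ is live independently with probability $p_e$. A \emph{cluster} is the vertex set of a connected component of the graph of live edges. For $S\subseteq V$, let $C(S)$ be the union of the clusters that meet $S$, and let $\sigma(S)=\E|C(S)|$.
\end{definition}

We write $A\con B$ if some cluster meets both $A$ and $B$, and $A\ncon B$ otherwise. Define
\[
\kappa(A,B)=-\ln\Pr(A\ncon B),
\]
which plays the role of the minimum cut between $A$ and $B$. We identify a vertex with the set containing it, and write $G-A$ for $G$ with the vertices of $A$ deleted. We use Harris's inequality~\cite{Harris}: if $f$ is increasing and $g$ is decreasing in the set of live edges, then $\E[fg]\le\E[f]\E[g]$.

\subsection{Influence Maximization as a Coverage Problem}\label{sect:coverage}

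For $W\subseteq V$, let
\[
\mu(W)=\sum_{v\in V}\Pr(C(v)=W)=|W|\cdot\Pr(W\text{ is a cluster}).
\]
We write $\mu[\,\cdot\,]$ for the total weight of the sets $W$ with a stated property. Then $\sigma(S)=\mu[W\cap S\ne\emptyset]$, so $\sigma$ is a coverage function, and in particular it is monotone and submodular.

For $y\in\mathbb R_{\ge0}^V$, let $y(W)=\sum_{u\in W}y_u$. The random set $\Sample(y)$ contains each $u$ independently with probability $\min(1,y_u)$. It misses $W$ with probability at most $e^{-y(W)}$. We write $x_+=\max(x,0)$.

Our algorithm has an accuracy parameter $\gamma$. A \emph{greedy step} adds a vertex whose marginal gain in $\sigma$ is within $\gamma$ of the largest, and linear programs are solved to additive error $\gamma$. Appendix~\ref{app} explains how to do both by sampling, and proves the following standard lemma.

\begin{lemma}\label{lem:greedy}
Let $S,R\subseteq V$, $m\ge\max(1,|R|)$ and $\tau\le\sigma(S\cup R)$. If $S'$ is obtained from $S$ by $t$ greedy steps, then $\tau-\sigma(S')\le e^{-t/m}(\tau-\sigma(S))_++m\gamma$.
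\end{lemma}

\section{Some Properties of Undirected Percolation}

This section proves the two inequalities. Neither involves the algorithm.

\subsection{Splitting a Set of Terminals}

Let $T_1,\dots,T_m$ be disjoint nonempty vertex sets, where $m\ge2$. Let $T$ be their union, and for $I\subseteq[m]$ let $T_I=\bigcup_{i\in I}T_i$.

\begin{theorem}\label{thm:split}
$\displaystyle 2^{-m}\sum_{I\subseteq[m]}\kappa(T_I,T\setminus T_I)\ \ge\ \frac1{16}\sum_{i=1}^m\kappa(T_i,T\setminus T_i)$.
\end{theorem}

Let $\calI_i$ be the event $T_i\ncon T\setminus T_i$, and let $\calI=\bigcap_i\calI_i$. We will compare both sides with $-\ln\Pr(\calI)$. We start with a tool that carries arguments about cuts over to percolation.

An \emph{online rearrangement} turns $q$ input configurations into $q$ output configurations, one edge at a time. It chooses an edge not yet examined, reads its state in all the inputs, and then sets its state in all the outputs. The edge must be blocked in as many outputs as inputs. Every choice may depend only on the states read so far.

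\begin{lemma}\label{lem:online}
If an online rearrangement maps $\calE_1\times\dots\times\calE_q$ into $\calF_1\times\dots\times\calF_q$, then $\prod_i\Pr(\calE_i)\le\prod_i\Pr(\calF_i)$.
\end{lemma}
\begin{proof}
We may assume that the left side is positive. We use induction on the number of edges; with no edges, all the probabilities equal $1$. Let $e$ be the first edge examined, and write $1$ for live and $0$ for blocked. Let $f_i(b)$ be the probability that $\calE_i$ occurs and $e$ has state $b$, and define $g_i(b)$ from $\calF_i$ in the same way.

Suppose that the input states $(b_i)$ of $e$ lead to the output states $(b_i')$. The rest of the procedure is an online rearrangement on the other edges, and the two patterns have the same probability. By induction, $\prod_if_i(b_i)\le\prod_ig_i(b'_i)$. Multiply by $t^c$, where $t>0$ and $c$ is the number of zeros in either pattern, and maximize over $(b_i)$. This gives
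\[
\prod_i\max\big(f_i(1),tf_i(0)\big)\le\prod_i\max\big(g_i(1),tg_i(0)\big).
\]
To finish, take logarithms and integrate, using the identity
\[
\int_0^\infty\frac{\ln\max(a,tb)}{(1+t)^2}\,dt=\ln(a+b)\qquad(a,b\ge0,\ a+b>0).\qedhere
\]
\end{proof}

The first application is that $\kappa$ is submodular. The case $A=A'$ is due to van den Berg and Kahn~\cite{BK}.

\begin{lemma}\label{lem:submodular}
$\kappa(A,B)+\kappa(A',B')\ge\kappa(A\cap A',B\cup B')+\kappa(A\cup A',B\cap B')$.
\end{lemma}
\begin{proof}
Take one input with $A\ncon B$ and one with $A'\ncon B'$. Call an edge \emph{doubly live} if it is live in both. Explore the set $U$ reachable from $A\cap A'$ by doubly live edges, examining every edge incident to $U$. If such an edge is live in exactly one input, make it live in the second output. Then examine the other edges. If one of these is live in exactly one input, make it live in the first output.

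The set $U$ avoids $B\cup B'$, and every edge leaving it is blocked in the first output. So that output has $A\cap A'\ncon B\cup B'$. Let $U'$ be the set reachable from $B\cap B'$ by doubly live edges. It avoids $A\cup A'$ and $U$, and the edges between $U$ and $U'$ are blocked in both inputs. Hence every edge leaving $U'$ is blocked in the second output, which therefore has $A\cup A'\ncon B\cap B'$. Apply Lemma~\ref{lem:online}.
\end{proof}

The second application is the familiar ball-growing argument for multiway cuts.

\begin{lemma}\label{lem:balls}
$2^{-m}\sum_{I\subseteq[m]}\kappa(T_I,T\setminus T_I)\ge-\frac14\ln\Pr(\calI)$.
\end{lemma}
\begin{proof}
Let $q=2^m$. For each $I$, take an input in which $T_I\ncon T\setminus T_I$. Give each edge $e$ the length $c_e$, the number of inputs in which it is blocked. Two different terminal sets are separated in at least $q/2$ inputs, so their distance is at least $q/2$.

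Let $d(z)$ be the distance from $T$ to $z$, and run Dijkstra's algorithm from $T$. When a vertex $z$ is settled, examine each unexamined edge $e$ at $z$, and block it in the outputs numbered $d(z)+1,\dots,d(z)+c_e$ modulo $q$. Edges that are never reached are copied unchanged. This is an online rearrangement.

Fix $1\le j\le q/4$, and label each vertex $z$ having $d(z)<j$ by a nearest terminal set. Consider an edge $e=zu$, with $z$ settled first, that has exactly one labeled endpoint or two differently labeled endpoints. Then $d(z)<j$. In the first case, $d(z)+c_e\ge d(u)\ge j$. In the second case, $d(z)+c_e\ge q/2-d(u)>j$. In both cases $e$ is blocked in output $j$. So the first $q/4$ outputs lie in $\calI$, and Lemma~\ref{lem:online} gives $\prod_I\Pr(T_I\ncon T\setminus T_I)\le\Pr(\calI)^{q/4}$.
\end{proof}

For the other comparison, we need the following known fact.

\begin{lemma}[Kozma and Nitzan {\cite[Lemma~2]{KN}}]\label{lem:KN}
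If $p_e<1$ for all $e$, then for every vertex $u\notin T$,
\[
\sum_{i=2}^m\Pr(u\con T_i\mid\calI_i)\le\Pr(u\con T\setminus T_1\mid\calI_1).
\]
\end{lemma}

\begin{lemma}\label{lem:isolate}
$\Pr(\calI)\le\prod_i\Pr(\calI_i)^{1/4}$.
\end{lemma}
\begin{proof}
By continuity, assume that $p_e<1$ for all $e$. We use induction on the number of edges, for all choices of terminal sets. If no edge meets $T$, both sides equal $1$. Otherwise, after renumbering, some edge $e$ joins a vertex of $T_1$ to a vertex $u$. If $u\in T_1$, then $e$ affects neither side. If $u\in T\setminus T_1$, then $e$ contributes the factor $1-p_e$ to the left side and $(1-p_e)^{1/2}$ to the right side. In both cases we delete $e$ and apply induction.

Suppose that $u\notin T$, and regard both sides as functions of $x=p_e\in[0,1]$. At $x=0$, the inequality is the one for the graph without $e$. At $x=1$, it is the one for that graph with $u$ added to $T_1$. Both hold by induction. The left side is affine in $x$, so it suffices to show that the right side is concave.

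Let $\Pr_0$ refer to the graph without $e$. Then $\Pr(\calI_i)=(1-a_ix)\Pr_0(\calI_i)$, where $a_1=\Pr_0(u\con T\setminus T_1\mid\calI_1)$ and $a_i=\Pr_0(u\con T_i\mid\calI_i)$ for $i\ge2$. By Lemma~\ref{lem:KN}, $\sum_{i\ge2}a_i\le a_1$. For $x<1$, the numbers $\alpha_i=a_i/(1-a_ix)$ therefore satisfy $\sum_{i\ge2}\alpha_i\le\alpha_1$. With $f(x)=\prod_i(1-a_ix)^{1/4}$, we get
\[
\frac{f''(x)}{f(x)}=\frac1{16}\Big(\sum_i\alpha_i\Big)^2-\frac14\sum_i\alpha_i^2\le\frac{(2\alpha_1)^2}{16}-\frac{\alpha_1^2}4=0.\qedhere
\]
\end{proof}

Theorem~\ref{thm:split} follows from Lemmas~\ref{lem:balls} and~\ref{lem:isolate}.

\subsection{A Three-Point Inequality for Many Seeds}

Suppose that no vertex of $B$ is too well connected to a set $X$. The next theorem says that a cluster cannot often meet $B$ exactly once, unless it also fairly often meets one of $B$ and $X$ without the other.

\begin{theorem}\label{thm:three}
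Let $B,\Gamma,X\subseteq V$ with $B\cap\Gamma=\emptyset$, and let $0<\pi\le1$ satisfy $\Pr(o\ncon X)\ge\pi$ for all $o\in B$. For every $\ell\ge1$ and every vertex $v$, with $C=C(v)$,
\begin{equation}\label{eq:three}
\Pr\big(|C\cap B|=1,\ C\cap\Gamma=\emptyset\big)\le\frac{8\ell}{\pi^2}(P_1+P_2)+\frac{4e^{-\ell}}{\pi}\Pr(C\cap B\ne\emptyset),
\end{equation}
where
\[
P_1=\Pr\big(|C\cap B|=1,\ C\cap(\Gamma\cup X)=\emptyset\big),\qquad P_2=\Pr\big(C\cap X\ne\emptyset,\ C\cap(\Gamma\cup B)=\emptyset\big).
\]
\end{theorem}

We first bound the effect of conditioning on the avoidance of one more vertex.

\begin{lemma}\label{lem:coupling}
If $\Pr(A\ncon\Gamma\cup\{o\})>0$, then
\[
\Pr(A\con X\mid A\ncon\Gamma)-\Pr(A\con X\mid A\ncon\Gamma\cup\{o\})\le\Pr(o\con X\text{ in }G-A).
\]
\end{lemma}
\begin{proof}
We generate three configurations together, one edge at a time: $\omega_0$ is unconditioned, $\omega_1$ is conditioned on $A\ncon\Gamma$, and $\omega_2$ is conditioned on $A\ncon\Gamma\cup\{o\}$. In each, the next edge is drawn from its conditional law given the earlier edges of that configuration. Both conditioning events are decreasing, so an edge $e$ is always live with conditional probability at most $p_e$. Using one uniform variable per edge, we ensure that an edge blocked in $\omega_0$ is blocked in all three.

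First explore the $\omega_0$-cluster $U$ of $o$ in $G-A$, generating all the edges of $G$ incident to $U$. The edges from $U$ to $V\setminus(U\cup A)$ are blocked in all three configurations. Given what has been generated, both conditioning events reduce to the same event, namely that $A\ncon\Gamma\setminus U$ in $G-U$. We can therefore make $\omega_1$ and $\omega_2$ equal on $G-U$. If $U\cap X=\emptyset$, they then agree on whether $A\con X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Attach a new vertex $r$ to $v$ by an edge of probability $1/2$, and let $C$ now denote $C(r)$. This halves every probability in~\eqref{eq:three}, so it suffices to prove the new inequality. Let $\rho=4/\pi-1\ge3$.

We will vary the edge probabilities. For a vector $p'$ of probabilities, let $A$ be the set of vertices joined to $r$ by paths of edges with $p'_e=1$. Under $p'$, let
\[
a=\Pr\big(C\cap(\Gamma\cup B)=\emptyset\big),\qquad a_o=\Pr\big(C\cap(\Gamma\cup B)=\{o\}\big)\quad(o\in B).
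\]
The left side of~\eqref{eq:three} is $\sum_oa_o$. Call $p'$ \emph{admissible} if it agrees with $p$ on all edges not incident to $A$, and $a_o\le\rho a$ for all $o\in B$. The vector $p$ itself is admissible, because it has $a\ge1/2\ge a_o$. We prove~\eqref{eq:three} for every admissible $p'$. If $a=0$, the left side vanishes and there is nothing to prove.

\paragraph{Step 1} Suppose that $a_{o^*}=\rho a>0$ for some $o^*\in B$. Let $Q$ be the law conditioned on $A\ncon(\Gamma\cup B)\setminus\{o^*\}$. This event has probability $a+a_{o^*}=4a/\pi$, and $Q(o^*\notin C)=\pi/4$.

If $Q(A\ncon X)\ge\pi/2$, then $Q(o^*\in C,\ A\ncon X)\ge\pi/4$, and so $P_1\ge a$. Otherwise we use Lemma~\ref{lem:coupling}. The probabilities in $G-A$ are unchanged, so
\[
\Pr(A\con X\mid A\ncon\Gamma\cup B)\ge(1-\pi/2)-(1-\pi)=\pi/2,
\]
and $P_2\ge\pi a/2$. In both cases, $a\le\frac2\pi(P_1+P_2)$.

By Lemma~\ref{lem:submodular}, $\kappa(A,\cdot)$ is submodular. Hence
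\[
\sum_{o\in B}\ln\Big(1+\frac{a_o}a\Big)=\sum_{o\in B}\Big(\kappa(A,\Gamma\cup B)-\kappa\big(A,(\Gamma\cup B)\setminus\{o\}\big)\Big)\le\kappa(A,\Gamma\cup B)=\ln\frac1a.
\]
Since $x\le\rho\ln(1+x)$ for $0\le x\le\rho$, we obtain
\[
\sum_oa_o\le\rho a\ln\frac1a\le\rho\big(\ell a+e^{-\ell-1}\big).
\]
By Harris's inequality, $\Pr(C\cap B\ne\emptyset)\ge\Pr(o^*\in C)\ge Q(o^*\in C)\ge3/4>1/e$. Together these bounds give~\eqref{eq:three}.

\paragraph{Step 2} For a general admissible $p'$, use induction on the number of edges with $0<p'_e<1$. If no such edge is incident to $A$, then $C=A$ almost surely. In that case $a_o\le\rho a$ forces $a_o=0$ for all $o$, and we are done.

Otherwise, let $e$ be such an edge, and vary $p'_e$ alone. The constraints $a_o\le\rho a$ are affine in $p'_e$, so they hold on a closed interval containing its current value. Both endpoints give admissible vectors, since $A$ can only grow. At an endpoint equal to $0$ or $1$, the induction hypothesis applies. At any other endpoint some constraint is tight, so either $a=0$ or Step~1 applies. Both sides of~\eqref{eq:three} are affine in $p'_e$, so the inequality holds on the whole interval.
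\end{proof}

\section{Upper Bound on the Number of Seeds}

This section proves the main theorem.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an undirected independent cascade instance, a budget $1\le k\le n$ and $\varepsilon\in(0,1/20)$, runs in time polynomial in the input size and $1/\varepsilon$, and with probability at least $2/3$ outputs a set $S$ with
\[
\sigma(S)\ge(1-\varepsilon)\OPT_k\qquad\text{and}\qquad|S|=O\left(k\sqrt{\log(1/\varepsilon)}\,\big(\log\log(1/\varepsilon)\big)^2\right).
\]
\end{theorem}

\subsection{The Algorithm}

Let $D=\max(D_0,\lceil\ln(3/\varepsilon)\rceil)$, where $D_0$ is an absolute constant large enough for the numerical inequalities below. Set
\[
\Delta=\lceil\sqrt D\ln D\rceil,\qquad J=\lceil4\log_2D\rceil,\qquad F=32JD,\qquad K=\frac{64F}\Delta,\qquad\gamma=\frac{e^{-D}}{2nD}.
\]

\begin{enumerate}
\item Obtain $Z$ from $\emptyset$ by $2kD$ greedy steps. Let $\nu(W)=\mu(W)$ if $W\cap Z\ne\emptyset$, and $\nu(W)=0$ otherwise. The set $Z$ only serves to define $\nu$.
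\item Find $x\ge0$ with $x(V)\le k$ that minimizes $\sum_W\nu(W)(1-x(W))_+$. Let $X_0=\Sample(12\Delta x)$.
\item Find a set $\calA$ of \emph{anchored} vertices, such that $\Pr(u\ncon X_0)\le e^{-\Delta}$ for $u\in\calA$, and $\Pr(u\ncon X_0)\ge e^{-2\Delta}$ for $u\notin\calA$.
\item For each $m\in\{1,2,4,\dots\}$ with $m\le D$, find $y^m\ge0$ with $y^m(V)\le2k$ that minimizes
\[
\sum_W\nu(W)\Big(1-y^m(W\cap\calA)-\frac{y^m(W)}m\Big)_+.
\]
Let $y=\sum_my^m$, so that $y(V)\le2k(1+\log_2D)$.
\item Independently draw $X_1,\dots,X_J$ from $\Sample(Ky)$ and $X_{J+1}$ from $\Sample(52\Delta y)$. Let $S_0=X_0\cup X_1\cup\dots\cup X_{J+1}$.
\item Output the set obtained from $S_0$ by $(8\Delta+2)k$ greedy steps.
\end{enumerate}

The expected size of the output is
\begin{equation}\label{eq:size}
O\big(k\Delta+(JK+\Delta)\,y(V)\big)=O\big(k\sqrt D\log^2D\big).
\end{equation}

\paragraph{Proof Sketch of Theorem~\ref{thm:main}}
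Ordinary randomized rounding must oversample by a factor $D$ to miss a cluster with probability $e^{-D}$. We divide the optimal seeds into two kinds, and neither kind needs this much.

Seeds of the first kind are replaceable: little is lost if each fails independently with probability $e^{-6\Delta}$. For these, oversampling by $O(\Delta)$ is enough. Each remaining seed is the only one to cover some clusters of large total weight, and the sample $X_0$ covers nearly all of that weight. Theorem~\ref{thm:three} then forces almost all of these seeds to be anchored. This is why the programs in Step~4, which give full credit only to anchored vertices, have small values.

On anchored vertices, rounding is cheaper. By Theorem~\ref{thm:split}, splitting many anchored vertices costs $\Omega(\Delta)$ for each of them. We deduce that oversampling by $\widetilde O(D/\Delta)$ does the work of oversampling by $D$. The two costs balance at $\Delta\approx\sqrt D$.

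\subsection{Proof of Theorem~\ref{thm:main}}

Let $S^*$ be an optimal set of $k$ seeds. Define
\[
\delta=e^{-D}\OPT_k,\qquad s=(\sigma(Z)-\OPT_k)_+,\qquad\xi=s+3\delta,
\]
and note that $2kD\gamma\le\delta$. We measure progress by
\[
\loss(S)=\nu[W\cap S=\emptyset]=\sigma(Z\cup S)-\sigma(S),
\]
in units of $\xi$. We begin with the properties of $Z$.

\begin{proposition}\label{prop:Z}
The following hold.
\begin{enumerate}
\item $\OPT_k-2\delta\le\sigma(Z)\le e^D\xi$.
\item If $|Y|\le kD$, then $\mu[W\cap Y\ne\emptyset,\ W\cap Z=\emptyset]\le\xi$.
\item $\loss(S^*)\le2\xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:greedy}, the first $kD$ steps reach $\OPT_k-2\delta$. Also $\sigma(Z)\le e^D\delta+s\le e^D\xi$. This proves part~1. The last $kD$ steps gain at most $s+2\delta$ in total, so one of them gains at most $(s+2\delta)/(kD)$. By submodularity, every vertex has marginal gain at most $(s+2\delta)/(kD)+\gamma\le\xi/(kD)$ with respect to $Z$. This gives part~2. Taking $Y=S^*$ gives $\loss(S^*)\le\sigma(Z)+\xi-\OPT_k\le2\xi$.
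\end{proof}

Next we show that the optimal seeds which are hard to replace are anchored. Let $\theta=e^{-6\Delta}$, and for $O\subseteq S^*$ define
\[
\varphi(O)=\sum_{W:\,W\cap O=\emptyset}\theta^{|W\cap S^*|}\,\nu(W).
\]
This is the expected loss of $S^*$ when each seed outside $O$ fails independently with probability $\theta$.

\begin{proposition}\label{prop:anchor}
There is a set $O\subseteq S^*$ with $\varphi(O)\le3\xi$ such that, with probability at least $0.9$ over $X_0$, we have $|O\setminus\calA|\le k/D$.
\end{proposition}
\begin{proof}
Choose $O\subseteq S^*$ to minimize $\varphi(O)+\xi|O|/k$. This choice does not depend on $X_0$. Comparing with $S^*$ gives $\varphi(O)\le\loss(S^*)+\xi\le3\xi$. Let $\nu'(W)=\theta^{|W\cap(S^*\setminus O)|}\nu(W)$, and for $o\in O$ let $w_o=\nu'[W\cap O=\{o\}]$. Comparing with $O\setminus\{o\}$ gives
\begin{equation}\label{eq:private}
\theta w_o=\varphi(O\setminus\{o\})-\varphi(O)\ge\xi/k.
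\end{equation}

The indicator vector of $S^*$ is feasible in Step~2. So $x$ has value at most $3\xi$, and $\nu[x(W)<1/2]\le6\xi$. Define
\[
w_o'=\nu'\big[W\cap O=\{o\},\ x(W)\ge1/2,\ W\cap X_0=\emptyset\big].
\]
Then $\E[w_o']\le e^{-6\Delta}w_o$. Let $\Lambda=e^{5\Delta}$, and call $o$ \emph{unlucky} if $w_o'>w_o/(2\Lambda)$. Each $o$ is unlucky with probability at most $2e^{-\Delta}$, and $\E|X_0|\le12\Delta k$. By Markov's inequality, with probability at least $0.9$ there are at most $k/(2D)$ unlucky vertices and $|X_0|\le kD$. Fix such an $X_0$.

Let $B$ be the set of vertices of $O\setminus\calA$ that are not unlucky, and let $M=\sum_{o\in B}w_o$. It remains to show that $|B|\le k/(2D)$. Let $\Gamma$ contain all of $O\setminus B$, and each vertex of $S^*\setminus O$ independently with probability $1-\theta$. Apply Theorem~\ref{thm:three} with $X=X_0$, $\pi=e^{-2\Delta}$ and $\ell=2D$, noting that $8\ell/\pi^2\le\Lambda$. Sum~\eqref{eq:three} over $v$ and average over $\Gamma$. The resulting terms are bounded as follows.
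\begin{itemize}
\item The left side is at least $M$.
\item In $P_1$, the clusters that miss $Z$ contribute at most $\xi$, by Proposition~\ref{prop:Z} with $Y=B$. Among the others, those with $x(W)<1/2$ contribute at most $6\xi$, and the rest contribute $\sum_{o\in B}w_o'\le M/(2\Lambda)$.
\item In $P_2$, the clusters that miss $Z$ contribute at most $\xi$, by Proposition~\ref{prop:Z} with $Y=X_0$. The others contribute at most $\varphi(O)\le3\xi$.
\item The last term is $4e^{2\Delta-2D}\sigma(B)\le\delta\le\xi$.
\end{itemize}
Thus $M\le M/2+11\Lambda\xi+\xi$, and so $M\le24\Lambda\xi$. By~\eqref{eq:private},
\[
|B|\le24\Lambda\theta k=24e^{-\Delta}k\le\frac k{2D}.\qedhere
\]
\end{proof}

We now divide the clusters according to whether $y(W\cap\calA)<1/4$. Those with little anchored mass are handled by $X_{J+1}$.

\begin{proposition}\label{prop:light}
Suppose that $|O\setminus\calA|\le k/D$. Then, in expectation over $X_{J+1}$,
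\[
\E\,\nu\big[y(W\cap\calA)<1/4,\ W\cap X_{J+1}=\emptyset\big]\le10e^{6\Delta}\xi.
\]
\end{proposition}
\begin{proof}
The vector $\mathbf 1_{S^*}+m\mathbf 1_{O\setminus\calA}$ is feasible for the program with index $m$. For this vector, the term of $W$ vanishes if $W$ meets $O$ or if $|W\cap S^*|\ge m$. Its value is therefore at most $\theta^{-m}\varphi(O)$, and the value of $y^m$ is at most $4e^{6\Delta m}\xi$.

Let $\calB_m$ be the family of sets $W$ with $y(W\cap\calA)<1/4$ and $y(W)<m/4$. Since $y^m\le y$, each such $W$ contributes at least $\nu(W)/2$ to the value of $y^m$. So $\nu[W\in\calB_m]\le8e^{6\Delta m}\xi$.

A set with $y(W)\ge m/4$ is missed by $X_{J+1}$ with probability at most $e^{-13\Delta m}$. Group the sets by the first family $\calB_m$ that contains them, if there is one. The largest index exceeds $D/2$, so the expectation is at most
\[
8e^{6\Delta}\xi+\sum_{m\ge1}8e^{12\Delta m}e^{-13\Delta m}\xi+e^{-13\Delta D/2}\sigma(Z)\le10e^{6\Delta}\xi.\qedhere
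\]
\end{proof}

For the other clusters we use the following lemma. It says that sampling at rate $K=64F/\Delta$ acts like sampling at rate $F/2$, except on a set that carries at most half of the mass on average.

\begin{lemma}\label{lem:net}
Fix $L\subseteq\calA$, and let $X'=L\cap\Sample(Ky)$. There is a set $L'\subseteq L$, determined by $X'$, such that $\E[y(L')]\le y(L)/2$ and, for every outcome of $X'$ and every $a>0$,
\[
\nu\big[W\cap(X_0\cup X')=\emptyset,\ y(W\cap(L\setminus L'))\ge a\big]\le e^{-Fa/2}\sigma(Z).
\]
\end{lemma}
\begin{proof}
Form $G^+$ by adding a vertex $r$ and joining it to each $u\in L$ with probability $1-e^{-Fy_u}$. Write $\kappa^+$ for $\kappa$ in $G^+$. For $X\subseteq V$, let $\Pr_X$ be the law of the configuration of $G$ conditioned on $r\ncon X$ in $G^+$, and let $\E_X$ be its expectation. This law has density proportional to $e^{-Fy(L\cap C(X))}$.

Call $u\in L$ \emph{exposed for $X$} if $\Pr_X(u\ncon X)>1/2$. When $r\ncon X$, no live path from $u$ to $X$ passes through $r$. So an exposed vertex satisfies
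\begin{equation}\label{eq:exposed}
\kappa^+(\{r,u\},X)\le\kappa^+(r,X)+\ln2.
\end{equation}
No vertex of $X$ is exposed for $X$. From now on let $X=X_0\cup X'$, and let $L'$ be the set of vertices exposed for $X$.

\paragraph{Step 1} We bound $\E[y(L')]$. Let $H$ be the set of $u\in X'$ that are exposed for $X_0\cup(X'\setminus\{u\})$. Then $H\cap X_0=\emptyset$. For $Y\subseteq H$, put $h(Y)=\kappa^+(Y\cup\{r\},X\setminus Y)$. This function is submodular by Lemma~\ref{lem:submodular}. Blocking all the edges at $r$ shows that $h(\emptyset)\le Fy(L)$. For $u\in H$, inequality~\eqref{eq:exposed} gives $h(\{u\})\le\kappa^+(r,X\setminus\{u\})+\ln2\le h(\emptyset)+1$. Hence
\[
\kappa(Y,X\setminus Y)\le h(Y)\le Fy(L)+|H|\qquad\text{for all }Y\subseteq H.
\]
If $H\ne\emptyset$, apply Theorem~\ref{thm:split} in $G$, taking as terminal sets the single vertices of $H$ and the set $X\setminus H$. The latter contains $X_0$, which is nonempty because $\calA$ is. Every term on the left side of the theorem is bounded by the last display. Every $u\in H$ is anchored, so $\kappa(u,X\setminus\{u\})\ge\kappa(u,X_0)\ge\Delta$. Thus $\Delta|H|\le16(Fy(L)+|H|)$. As $\Delta\ge32$, we always have
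\[
|H|\le\frac{32Fy(L)}\Delta=\frac{Ky(L)}2.
\]

For $u\in L$, let $\calE_u$ be the event that $u$ is exposed for $X_0\cup(X'\setminus\{u\})$. This event is independent of whether $u\in X'$. If $u\in L'$, then $u\notin X'$, so $Ky_u<1$ and $\calE_u$ holds. Therefore
\[
\E[y(L')]\le\sum_{u\in L:\,Ky_u<1}y_u\Pr(\calE_u)=\frac1K\sum_{u\in L:\,Ky_u<1}\Pr(u\in H)\le\frac{y(L)}2.
\]

\paragraph{Step 2} Fix $X'$ and a set $W$ that misses $X$. Let $C_W(X)$ be the set of vertices connected to $X$ in $G-W$. Given that $W$ is a cluster, the edges of $G-W$ keep their law, and $C(X)=C_W(X)$. In every configuration, $C_W(X)\subseteq C(X)\setminus W$. It follows that
\begin{align*}
\Pr\nolimits_X(W\text{ is a cluster})&=\Pr(W\text{ is a cluster})\cdot\frac{\E\big[e^{-Fy(L\cap C_W(X))}\big]}{\E\big[e^{-Fy(L\cap C(X))}\big]}\\
&\ge\Pr(W\text{ is a cluster})\cdot\E_X\big[e^{Fy(L\cap W\cap C(X))}\big]\\
&\ge\Pr(W\text{ is a cluster})\cdot e^{Fy(W\cap(L\setminus L'))/2}.
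\end{align*}
The last line uses Jensen's inequality and the fact that $\Pr_X(u\con X)\ge1/2$ for $u\in L\setminus L'$. Multiply by $|W|$, and sum over the sets in the statement that meet $Z$. Their total weight is at most $e^{-Fa/2}\E_X|C(Z)|$. The density of $\Pr_X$ is decreasing, so $\E_X|C(Z)|\le\sigma(Z)$ by Harris's inequality.
\end{proof}

\begin{proposition}\label{prop:heavy}
With probability at least $0.95$ over $X_1,\dots,X_J$, there is a set $R$ with $|R|\le k/D$ such that
\[
\nu\big[y(W\cap\calA)\ge1/4,\ W\cap(S_0\cup R)=\emptyset\big]\le2\xi.
\]
\end{proposition}
\begin{proof}
Let $L_0=\calA$. For $j=1,\dots,J$, let $L_j$ be the set given by Lemma~\ref{lem:net} for $L=L_{j-1}$ and $X'=X_j\cap L_{j-1}$. Then $\E[y(L_J)]\le D^{-4}y(V)$. So $y(L_J)\le k/D^3$ with probability at least $0.95$.

Suppose that $y(W\cap\calA)\ge1/4$. Then either $y(W\cap(L_{j-1}\setminus L_j))\ge1/(8J)$ for some $j$, or $y(W\cap L_J)\ge1/8$. By Lemma~\ref{lem:net}, the sets of the first type that miss $S_0$ have total weight at most $Je^{-2D}\sigma(Z)\le\xi$.

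If $y(L_J)<1/8$, there are no sets of the second type, and we take $R=\emptyset$. Otherwise, draw $\lceil8Dy(L_J)\rceil\le16Dy(L_J)\le k/D$ vertices independently from $L_J$, with probabilities proportional to $y$. Each set of the second type is missed with probability at most $e^{-D}$. So some outcome $R$ misses total weight at most $e^{-D}\sigma(Z)\le\xi$.
\end{proof}

The algorithm computes neither the sets $L_j$ nor $R$. The greedy steps at the end make up for $R$.

We can now finish the proof of Theorem~\ref{thm:main}. We allow failure probability $0.1$ for Proposition~\ref{prop:anchor}. We allow $0.05$ each for Proposition~\ref{prop:heavy}, for Markov's inequality applied to Proposition~\ref{prop:light}, for Markov's inequality applied to~\eqref{eq:size}, and for the estimates of Appendix~\ref{app}. With probability at least $0.7$, the output has the claimed size and
\[
\loss(S_0\cup R)\le200e^{6\Delta}\xi+2\xi\le e^{7\Delta}\xi.
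\]
In this case, $\sigma(S_0\cup R)\ge\sigma(Z)-e^{7\Delta}\xi\ge\OPT_k-2\delta-e^{7\Delta}\xi$.

Divide Step~6 into phases of $k$, $8\Delta k$ and $k$ greedy steps, ending with the sets $S_1$, $S_2$ and $S_3$. We apply Lemma~\ref{lem:greedy} to each phase.

In the first phase we compare with $R$. Since $|R|\le k/D$ and $\sigma(R)\le\OPT_k$, we get $\sigma(S_1)\ge\sigma(S_0\cup R)-2\delta$; this is trivial if $R=\emptyset$. Hence $\OPT_k-\sigma(S_1)\le2e^{7\Delta}\xi$.

In the second phase we compare with $S^*$, which gives
\[
\OPT_k-\sigma(S_2)\le2e^{-\Delta}\xi+\delta\le\frac s{4D}+2\delta.
\]

In the third phase we compare with $Z$. If $s=0$ or $\sigma(S_2)\ge\OPT_k$, we already have $\sigma(S_2)\ge\OPT_k-2\delta$. Otherwise $\sigma(Z)-\sigma(S_2)\ge s$. Since $|Z|\le2kD$, the phase then gains at least
\[
\big(1-e^{-1/(2D)}\big)s-2kD\gamma\ge\frac s{4D}-\delta.
\]
In every case, $\sigma(S_3)\ge\OPT_k-3\delta\ge(1-\varepsilon)\OPT_k$. This proves Theorem~\ref{thm:main}.\qed

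\section{Seed Minimization and Alternative Models}

\paragraph{Seed minimization}
When $\varepsilon$ is polynomially small, one more seed removes the shortfall.

\begin{corollary}\label{cor:seedmin}
There is a randomized polynomial-time algorithm that, given an undirected independent cascade instance and a target $0<\eta\le n-1$, outputs with high probability a set $S$ with $\sigma(S)\ge\eta$ whose size is $O(\sqrt{\log n}\,(\log\log n)^2)$ times the minimum possible.
\end{corollary}
\begin{proof}
For $k=1,2,\dots,n$, run the algorithm $O(\log n)$ times with $\varepsilon=1/(8n^2)$, discarding outputs that exceed the size bound. Extend each output by one greedy step, and estimate its influence to within $1/(8n)$. Return the first set whose estimate is at least $\eta+1/(8n)$. With high probability all the estimates are accurate, and then the returned set meets the target.

When $k$ is the minimum size, with high probability some output $S$ has $\sigma(S)\ge\eta-1/(8n)$. By submodularity, some vertex has marginal gain at least $(n-\sigma(S))/n$. Since $\eta\le n-1$ and $\gamma\le1/(8n)$, the extra step raises the influence to at least $\eta+3/(4n)$. So the search stops no later than this value of $k$.
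\end{proof}

\paragraph{Prescribed seed set}
Suppose that seeds must come from a given set $V'$, as in~\cite{KL,STY}. Restrict the greedy steps and the variables of the linear programs to $V'$. Part~2 of Proposition~\ref{prop:Z} then holds for $Y\subseteq V'$, which covers each of its uses. The set $R$ lies in the support of $y$, and hence in $V'$. So Theorem~\ref{thm:main} holds with the same proof.

\paragraph{Weighted vertices}
A vertex of positive integer weight $w$ is simulated by attaching $w-1$ leaves to it with probability $1$. So Theorem~\ref{thm:main} holds for weighted vertices, in time polynomial in the total weight.

\paragraph{Hypergraphs}
Symmetry of influence does not by itself explain the theorem. Given a \maxc{} instance, represent each element by a heavy vertex and each subset by an allowed seed. For each element, create one hyperedge containing the element and all the subsets that cover it, and make it live with a tiny probability $p$. To first order in $p$, the infected weight of the heavy vertices is proportional to the coverage. So the logarithmic lower bound returns for undirected hypergraphs. Our proofs use that an edge has only two endpoints, in Lemma~\ref{lem:isolate} and in Lemma~\ref{lem:coupling}.

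\section{Conclusion and Open Problems}

Under the independent cascade model, the advantage of undirected graphs over directed ones is an unbounded factor in the number of seeds. We do not know how large the advantage ultimately is. The only lower bound we know for undirected graphs is a constant factor greater than $1$, which follows from APX-hardness~\cite{KL}.

Our method stops at $\sqrt D$ because it defines anchoring by unconditional connection probabilities. These cannot tell an essential seed from a vertex that is tied strongly to two regions and sides with each half of the time. We expect that a finer notion would do better.

\begin{conjecture}
There is a constant $c$ such that, for every fixed $\varepsilon>0$, a polynomial-time algorithm reaches influence $(1-\varepsilon)\OPT_k$ with $ck$ seeds on every undirected independent cascade instance.
\end{conjecture}

Two further questions remain open. One is whether the greedy algorithm alone needs only $o(k\log(1/\varepsilon))$ seeds on undirected graphs. The other, raised in~\cite{STY}, is how far above $1-1/e$ one can get with exactly $k$ seeds.

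\begin{thebibliography}{99}
\bibitem{AK} R.~Aharoni and U.~Keich. A generalization of the Ahlswede--Daykin inequality. \emph{Discrete Mathematics}, 152, 1996.
\bibitem{AD} R.~Ahlswede and D.~E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 43, 1978.
\bibitem{AH} G.~de Azevedo and U.~Hennebelle. Adaptivity gaps for influence maximization: Percolation and depletion. arXiv:2611.39973, 2026.
\bibitem{BHK} J.~van den Berg, O.~H\"aggstr\"om, and J.~Kahn. Some conditional correlation inequalities for percolation and related processes. \emph{Random Structures \& Algorithms}, 29, 2006.
\bibitem{BK} J.~van den Berg and J.~Kahn. A correlation inequality for connection events in percolation. \emph{Annals of Probability}, 29, 2001.
\bibitem{BM} J.~van den Berg and C.~Maes. Disagreement percolation in the study of Markov fields. \emph{Annals of Probability}, 22, 1994.
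\bibitem{BBCL} C.~Borgs, M.~Brautbar, J.~Chayes, and B.~Lucier. Maximizing social influence in nearly optimal time. In \emph{SODA}, 2014.
\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.
\bibitem{DR} P.~Domingos and M.~Richardson. Mining the network value of customers. In \emph{KDD}, 2001.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45, 1998.
\bibitem{Gla} N.~Gladkov. Percolation inequalities and decision trees. arXiv:2408.08457, 2024.
\bibitem{GZ} N.~Gladkov and A.~Zimin. Bond percolation does not simulate site percolation. Preprint, 2024.
\bibitem{GBLV} A.~Goyal, F.~Bonchi, L.~V.~S. Lakshmanan, and S.~Venkatasubramanian. On minimizing budget and time in influence propagation over social networks. \emph{Social Network Analysis and Mining}, 3, 2013.
\bibitem{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56, 1960.
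\bibitem{KKT} D.~Kempe, J.~Kleinberg, and \'E.~Tardos. Maximizing the spread of influence through a social network. In \emph{KDD}, 2003.
\bibitem{KL} S.~Khanna and B.~Lucier. Influence maximization in undirected networks. In \emph{SODA}, 2014.
\bibitem{KSS} J.~Kleinberg, M.~Sandler, and A.~Slivkins. Network failure detection and graph connectivity. In \emph{SODA}, 2004.
\bibitem{KN} G.~Kozma and S.~Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397, 2024.
\bibitem{NWF} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions---I. \emph{Mathematical Programming}, 14, 1978.
\bibitem{RS} Y.~Rinott and M.~Saks. Correlation inequalities and a conjecture for permanents. \emph{Combinatorica}, 13, 1993.
\bibitem{ST} G.~Schoenebeck and B.~Tao. Influence maximization on undirected graphs: Towards closing the $(1-1/e)$ gap. In \emph{EC}, 2019.
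\bibitem{STY} G.~Schoenebeck, B.~Tao, and F.-Y. Yu. Limitations of greed: Influence maximization in undirected networks re-visited. In \emph{AAMAS}, 2020. arXiv:2002.11679.
\bibitem{Sed} S.~Seddighin. Maximizing social influence in almost linear time. arXiv:2609.36236, 2026.
\bibitem{ZCSWZ} P.~Zhang, W.~Chen, X.~Sun, Y.~Wang, and J.~Zhang. Minimizing seed set selection with probabilistic coverage guarantee in a social network. In \emph{KDD}, 2014.
\bibitem{Zhang} Z.~Zhang. Budget-independent influence maximization in nearly linear time. arXiv:2609.23604, 2026.
\end{thebibliography}

\appendix
\section{Proofs and Sampling Details for Sect.~\ref{sect:coverage}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $g_i$ be the positive part of the difference between $\tau$ and the influence after $i$ steps. If $g_i>0$, submodularity gives a vertex of $R$ with marginal gain at least $g_i/m$. So $g_{i+1}\le(1-1/m)g_i+\gamma$, and this also holds when $g_i=0$. Iterating gives $g_t\le e^{-t/m}g_0+m\gamma$.
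\end{proof}

\paragraph{Sampling}
Note that $e^D=O(1/\varepsilon)$, so $1/\gamma$ is polynomial in $n$ and $1/\varepsilon$. Each estimate below uses fresh random configurations. By Hoeffding's inequality, polynomially many configurations make all the estimates accurate with probability at least $0.95$.

For a greedy step, estimate every marginal gain to within $\gamma/2$ and take the largest. For Step~3, estimate each $\Pr(u\ncon X_0)$ to within $e^{-2\Delta}$, and put $u$ in $\calA$ when the estimate is at most $2e^{-2\Delta}$.

Each objective in Steps~2 and~4 is the expectation of a sum over the clusters of one configuration. That sum lies in $[0,n]$ and is $2n$-Lipschitz in the $\ell_1$-norm of the variables. The feasible region lies in $[0,2n]^n$. Take a grid of mesh $\gamma/(16n^2)$ in this cube; the logarithm of its size is $O(n\log(n/\gamma))$. By a union bound, the average over polynomially many configurations is within $\gamma/4$ of the objective at every grid point, and hence within $\gamma/2$ everywhere. Minimizing this average is a linear program of polynomial size, and its minimizer is within $\gamma$ of optimal for the true objective.

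\end{document}
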